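\documentclass[preprint,aps,prb]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Maximal enhancement of entanglement in one-dimensional disordered systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far disorder can raise the nearest-neighbor concurrence of spinless electrons in a tight-binding chain. For off-diagonal disorder we derive the exact maximum over all hopping configurations, for every chain length and electron number. As a function of the band filling $x\le 1/2$, the maximal average concurrence is the polygon with vertices $2x\cos[\pi x/(1+x)]$ at $x=1/2,1/3,1/4,\dots$. Diagonal disorder and temperature cannot lift the average above $1/2$. We also construct independent, identically distributed hoppings that give an average concurrence above $0.438$. This is 29\% more than in the ordered system, about twice the enhancement reported earlier for random hopping. All results are analytical.
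\end{abstract}

\maketitle

\section{Introduction}

A qubit cannot be strongly entangled with several partners at once. In terms of the concurrence \cite{W98}, the inequality of Coffman, Kundu and Wootters \cite{CKW} limits the average nearest-neighbor (NN) entanglement of a chain to $1/\sqrt2$. For translationally invariant states, Wootters and O'Connor reached $0.434467$ \cite{chains,rings}, and a Bethe ansatz analysis supports the optimality of this value \cite{Poulsen}. Free electrons on an ordered ring stay below it. Zanardi and Wang found a maximum of $0.3393$, at half filling \cite{Zanardi}.

Breaking translational invariance helps. L\'opez-Sandoval and Garcia observed numerically that random hopping raises the average NN concurrence by up to 15\% close to half filling \cite{LG}. Random spin chains were studied in Refs.~\onlinecite{Hoyos,Fujinaga,Hide}. The work closest to ours is that of Navarro-Mu\~noz et al.\ \cite{NLG}, who optimized the hoppings of rings of up to 50 sites with a genetic algorithm. Their best rings split into subchains, and at half filling into dimers with average concurrence $1/2$. Such a search gives only lower bounds on the maximum.

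The known monogamy relations do not supply a matching upper bound. Those for fermions \cite{Krumnow,Negari} control two-point correlations rather than the concurrence. A bound conjectured by Apte et al.\ \cite{APS} and proved by Bakshi et al.\ \cite{BBKL} limits $\sum\max\{0,-\langle{\rm SWAP}\rangle\}$ by the size of a maximum matching. The summand is the concurrence for rotationally invariant pairs, but not in general: one electron on three sites has total NN concurrence $\sqrt2>1$.

Here we solve the optimization problem exactly. Take an open chain of $N$ sites with $1\le n\le N/2$ electrons, and write $N=nL+r$ with $0\le r<n$. We prove that the NN concurrences $C_i$ of the ground state satisfy
\begin{equation}\label{main}
\max_{\{t_i\}}\ \sum_{i=1}^{N-1}C_i=(n-r)E_L+rE_{L+1},
\qquad E_\ell=2\cos\frac{\pi}{\ell+1}.
\end{equation}
The maximum runs over all hoppings $t_i$ that give a unique ground state. We also prove $\sum_iC_i\le N/2$ in the presence of arbitrary diagonal disorder, and we show that uncorrelated random hopping can produce an enhancement of 29\%.

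Section~\ref{theory} fixes the model. Section~\ref{ordered} treats ordered segments and shows that the value (\ref{main}) is attained. The upper bounds are derived in Secs.~\ref{diag} and \ref{offdiag}, and the random ensemble is analyzed in Sec.~\ref{iid}. Section~\ref{concl} contains the conclusions.

\section{Theory}\label{theory}

We use the Anderson Hamiltonian for spinless electrons,
\begin{equation}\label{ham}
\hat H=\sum_i\varepsilon_i\hat n_i+\sum_i t_i\,(\hat c_i^{+}\hat c_{i+1}+\hat c_{i+1}^{+}\hat c_i),
\end{equation}
with real $\varepsilon_i$ and $t_i$. Purely off-diagonal disorder means $\varepsilon_i=0$. A Slater determinant or a grand-canonical state is fixed by the matrix $\Gamma_{ij}=\langle\hat c_j^{+}\hat c_i\rangle$, which obeys $0\le\Gamma\le1$. Put $n_i=\Gamma_{ii}$ and $z_i=|\Gamma_{i,i+1}|$. By Wick's theorem, the bond $(i,i+1)$ is doubly occupied or empty with probabilities
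\begin{equation}
y_i=n_in_{i+1}-z_i^2,\qquad v_i=(1-n_i)(1-n_{i+1})-z_i^2 .
\end{equation}
Its concurrence is \cite{rings,Zanardi}
\begin{equation}\label{conc}
C_i=2\,(z_i-\sqrt{v_iy_i}\,)_+ ,
\end{equation}
where $(u)_+=\max\{0,u\}$. We write $\bar C=N^{-1}\sum_iC_i$ and $x=n/N$.

Equation~(\ref{conc}) is invariant under $\Gamma\to1-\Gamma$, so it suffices to treat $x\le1/2$. We work with open chains. The upper bounds use only properties of $\Gamma$ that also hold on rings with even $N$. There the closing bond adds at most $1/N$ to $\bar C$.

\section{Ordered segments: size effects}\label{ordered}

The infinite ordered ring has $n_i=x$ and $z_i=\sin(\pi x)/\pi$. We call its concurrence $C^0(x)$. A finite segment of $\ell$ sites with $t_i=-1$ has orbitals proportional to $\sin[\pi kj/(\ell+1)]$ and levels $-2\cos[\pi k/(\ell+1)]$. We need two of its fillings.

With one electron, $y_i=0$ and $C_i=2z_i$, so the total concurrence equals the binding energy $E_\ell$. Now cut a chain into $n-r$ segments of $L$ sites and $r$ segments of $L+1$ sites, and give a segment of $\ell$ sites the hopping $-1/E_\ell$. The lowest level of every segment is then $-1$. The ground state is unique and has one electron in each segment, so it attains the right-hand side of Eq.~(\ref{main}).

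Next, let $A_\ell$ be the total concurrence when exactly the negative levels are filled. Inserting the sine orbitals in Eq.~(\ref{conc}) gives
\begin{equation}\label{small}
A_2=1,\quad A_3=\sqrt2,\quad A_4>1.636,\quad A_5>1.976,\quad A_6>2.294 .
\end{equation}
For any $\ell$, each bond contains a site of occupation $1/2$. Hence $2\sqrt{v_iy_i}\le v_i+y_i=1/2-2z_i^2$ and
\[
C_i\ge2z_i+2z_i^2-\tfrac12\ge\tfrac{10}3z_i-\tfrac{13}{18}.
\]
The binding energy $2\sum_iz_i$ is at least $\cot[\pi/(2\ell+2)]-1$, which exceeds $2(\ell+1)/\pi-1.1$ for $\ell\ge7$. Therefore
\begin{equation}\label{large}
A_\ell\ge0.33\,\ell\qquad(\ell\ge7).
\end{equation}

\section{Disordered chains}

\subsection{Diagonal disorder}\label{diag}

We first allow arbitrary $\varepsilon_i$, $t_i$ and temperature, and show that every $0\le\Gamma\le1$ gives
\begin{equation}\label{ceiling}
\sum_iC_i\le N/2 .
\end{equation}

Extend $\Gamma$ to a projector by adding auxiliary sites to the right of the chain, with off-diagonal blocks $(\Gamma-\Gamma^2)^{1/2}$ and diagonal block $1-\Gamma$. Then $\sum_{j\ne i}|\Gamma_{ij}|^2=w_i$, where $w_i=n_i(1-n_i)\le1/4$. Let $r_i$ and $l_i$ be the fractions of this sum that come from $j>i$ and from $j<i$, with $r_i=l_i=0$ if $w_i=0$. Since $r_i+l_i\le1$, Eq.~(\ref{ceiling}) follows from
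\begin{equation}\label{share}
2C_i\le r_i+l_{i+1}.
\end{equation}

To prove this, assume $C=C_i>0$ and let primes refer to site $i+1$. Put $g=\sqrt{vy}=z-C/2$, $\alpha=z^2/w$ and $\alpha'=z^2/w'$. Let $X$ and $X'$ be rows $i$ and $i+1$ of the projector, with the entries $i,i+1$ deleted, divided by $\sqrt w$ and $\sqrt{w'}$. Their squared norms are $1-\alpha$ and $1-\alpha'$. Before the division their Gram matrix is $G-G^2$, where $G$ is the $2\times2$ block of the bond, and $\det(G-G^2)=g^2$.

The operator $XX^\dagger-X'X'^\dagger$ therefore has eigenvalues $-\tau\le0$ and $\tau+\alpha'-\alpha\ge0$, with
\[
\tau(\tau+\alpha'-\alpha)=g^2/(ww').
\]
If $\Pi$ projects on the sites to the right of the bond,
\[
r_i+l_{i+1}=1+\alpha+{\rm Tr}\,\Pi(XX^\dagger-X'X'^\dagger)\ge1+\alpha-\tau .
\]
We thus need $\tau\le1+\alpha-2C$. This holds if $F=w(1-2C)+z^2$ and $F'=w'(1-2C)+z^2$ are nonnegative and $FF'\ge g^2$.

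For $C\ge1/2$, both are at least $(1-2C)/4+z^2=g+(z-1/2)^2\ge g$. For $C<1/2$, both are positive. With $\bar w=\sqrt{ww'}$, the Cauchy-Schwarz inequality gives
\[
\sqrt{FF'}-g\ge\bar w(1-4z)+z^2-(1-4\bar w)g .
\]
The Gram matrix gives $g^2\le(w-z^2)(w'-z^2)\le(\bar w-z^2)^2$. Replacing $g$ by $\bar w-z^2$ turns the right-hand side into $(2\bar w-z)^2+z^2(1-4\bar w)\ge0$. This proves Eq.~(\ref{share}).

\subsection{Off-diagonal disorder}\label{offdiag}

We now set $\varepsilon_i=0$ and prove the upper bound in Eq.~(\ref{main}). Let $a+b\ell$ be the straight line through $(L,E_L)$ and $(L+1,E_{L+1})$. Since $E_\ell$ is increasing and concave, $b>0$ and $E_\ell\le a+b\ell$ for all integers $\ell\ge1$. The bound to be shown reads
\begin{equation}\label{line}
\sum_iC_i\le an+bN .
\end{equation}
The idea is to cut the chain at random and to compare each fragment with a one-electron segment. The cuts come from a randomly shifted grid, a device familiar from approximation algorithms \cite{HM}.

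\subsubsection{Sum rules}

Changing the sign of an orbital on the odd sites reverses its energy, so the spectrum is symmetric. A unique ground state with $n\le N/2$ contains only orbitals of negative energy, because a vanishing $n$th level would force the next level to vanish too. This is the only property of the state that we use.

Let $\bm\phi_i\in\mathbb R^n$ collect the amplitudes of the occupied orbitals at site $i$. The sign-changed orbitals are orthogonal to the occupied ones, hence
\begin{equation}\label{frame}
\sum_{i\ {\rm even}}\bm\phi_i\bm\phi_i^T=\sum_{i\ {\rm odd}}\bm\phi_i\bm\phi_i^T=\tfrac12 .
\end{equation}
Write $\bm\phi_i=f_i\bm d_i$, with $f_i=\sqrt{n_i}$ and $\bm d_i$ a unit vector (arbitrary if $f_i=0$). Let $\theta_{ij}\in[0,\pi/2]$ be the angle between the lines of $\bm d_i$ and $\bm d_j$. We abbreviate
\[
\sigma_i=\sin\theta_{i,i+1},\quad c_i=\cos\theta_{i,i+1},\quad s_i=\sigma_i(1-\sigma_i),\quad \nu_i=2n_i,\quad\eta_i=1-\nu_i .
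\]
Evaluating Eq.~(\ref{frame}) on $\bm d_i$, and on the bisector of the lines of $\bm d_{i\pm1}$, gives $0\le\nu_i\le1$ and
\begin{gather}
\sum_jn_j\cos^2\theta_{ij}=1,\label{S1}\\
\nu_{i-1}c_{i-1}^2+\nu_{i+1}c_i^2\le1,\label{S2}\\
(\nu_{i-1}+\nu_{i+1})(1+\cos\theta_{i-1,i+1})\le2 .\label{S3}
\end{gather}

In these variables $v_i=(\eta_i+\eta_{i+1})/2+\nu_i\nu_{i+1}\sigma_i^2/4$, and Eq.~(\ref{conc}) becomes
\begin{equation}\label{Ce}
C_i=2f_if_{i+1}(c_i^2-e_i)_+,\qquad
e_i=\sigma_i\Big(\sqrt{v_i}-\frac{\sigma_i}2\Big)+\frac{(1-c_i)^2}2 .
\end{equation}
We have
\begin{equation}\label{lam}
e_i\ge\lambda_is_i,\qquad\lambda_i=\lambda(\eta_i+\eta_{i+1}),\qquad\lambda(u)=\min\Big\{u,\frac{2+u}5\Big\}.
\end{equation}
Indeed, let $u=\eta_i+\eta_{i+1}$. For $u\ge1/2$, $\sqrt{v_i}\ge\sqrt{u/2}\ge\lambda(u)\ge1/2$. For $u\le1/2$, $\sqrt{v_i}\ge[u/2+(1-u)\sigma_i^2/4]^{1/2}$. The last expression is concave in $u$, equals $\sigma_i/2$ at $u=0$, and is at least $1/2$ at $u=1/2$. In both cases $\sqrt{v_i}-\sigma_i/2\ge\lambda(u)(1-\sigma_i)$. Note that $\lambda$ is increasing, concave and subadditive.

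\subsubsection{Fillings $x\le1/3$}

Here $L\ge3$. By concavity, for $\ell\le3$ the line $a+b\ell$ lies on or above the line through $(3,E_3)$ and $(4,E_4)$. Thus
\begin{equation}\label{prices}
a+b\ge1,\qquad a+2b\ge6/5,\qquad a+3b\ge\sqrt2 .
\end{equation}
Since $c_i^2=1-\sigma_i+s_i$, Eqs.~(\ref{Ce}) and (\ref{lam}) give
\begin{equation}\label{split}
C_i\le2f_if_{i+1}(1-\sigma_i)+(n_i+n_{i+1})(1-\lambda_i)s_i .
\end{equation}
We proceed in three steps.

{\it (i) Random fragments.} Represent the bonds by consecutive half-open intervals of lengths $\sigma_1,\sigma_2,\dots$ on the real line. Superimpose a grid of unit spacing with a uniformly random shift, and cut a bond if its interval contains a grid point.

A fragment may also {\it borrow} the site just beyond one of its ends. If the grid point lies within $s_i$ of the left end of interval $i$, the fragment to the right of the cut borrows site $i$. If it lies within $s_i$ of the right end, the fragment to the left borrows site $i+1$. For a fragment $I$, let $\ell_I$ count its own and its borrowed sites, and let $m_I$ be the sum of $n_j$ over its own sites.

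For $j>i$, the fragment of $j$ owns or borrows $i$ exactly when the grid misses an interval of length $\sigma_i^2+\sigma_{i+1}+\dots+\sigma_{j-1}$. This has probability
\[
(c_i^2-\sigma_{i+1}-\dots-\sigma_{j-1})_+\le\cos^2\theta_{ij},
\]
where the inequality holds because the projectors on $\bm d_k$ and $\bm d_{k+1}$ differ by $\sigma_k$ in norm. The case $j<i$ is symmetric. Writing $\mathbb E$ for the average over the shift, we get $\mathbb E\sum_I\ell_Im_I\le N$ from Eq.~(\ref{S1}).

Define the {\it reserve} of a fragment by
\[
R_I=(a+b\ell_I)m_I-2\sum_{j,j+1\in I}f_jf_{j+1}.
\]
Bond $i$ survives with probability $1-\sigma_i$, so
\[
\sum_i2f_if_{i+1}(1-\sigma_i)\le an+bN-\mathbb E\sum_IR_I .
\]
By Eq.~(\ref{split}), it remains to prove
\begin{equation}\label{goal}
\mathbb E\sum_IR_I\ge\sum_in_i\big[(1-\lambda_{i-1})s_{i-1}+(1-\lambda_i)s_i\big].
\end{equation}
At the ends of the chain we give the missing bond $\sigma=1$, hence $s=0$, and the missing site $\nu=0$.

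{\it (ii) Sharing the reserve.} A fragment that owns a single site $i$ gives its whole reserve to that site. By Eq.~(\ref{prices}) this is at least $n_i$, and at least $7n_i/5$ if the fragment borrows on both sides.

A longer fragment pays its two end sites. Let $f$ and $\nu$ refer to an end site, and $f'$ and $\eta'$ to its neighbor inside the fragment. The end receives
\begin{equation}\label{pay}
\begin{cases}
\max\{f^2/2,\ f^2-f'^2\}&\text{if it borrows,}\\[2pt]
\frac35\chi\eta'f^2&\text{if it does not,}
\end{cases}
\qquad\chi=\Big(2-\frac1\nu\Big)_+ .
\end{equation}
The second amount equals $\beta f^2-\beta\nu f'^2$, with $\beta=3\chi/5$. We check that $R_I$ covers both payments. We use repeatedly that $Af^2-2ff'+Bf'^2\ge0$ when $A>0$ and $AB\ge1$.

Suppose $I$ owns at least three sites, and let $E=E_{\ell_I}\ge\sqrt2$. Let $\psi$ be the lowest orbital of an ordered segment of $\ell_I$ sites and $\rho_j=\psi_{j+1}/\psi_j$. Thus $\rho_1=E$ and $\rho_2=E-1/E$. For any real vector $g$, the eigenvalue equation gives the standard identity
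\[
E\sum_jg_j^2-2\sum_jg_jg_{j+1}=\sum_j(\rho_jg_j-g_{j+1})^2/\rho_j .
\]
Take $g_j=f_j$ on $I$, and $g=f/E$ on a site borrowed by an end of amplitude $f$. Keep only the terms of the two end bonds of $I$. Then $R_I$ is at least a sum of two end contributions.

A borrowing end contributes $f^2/E+(\rho_2f-f')^2/\rho_2$. This is at least $f^2/2$. It is also at least $f^2-f'^2$, since
\[
(E-1)(1+1/\rho_2)=E-1+\frac{E}{E+1}\ge1 .
\]
A nonborrowing end contributes $(Ef-f')^2/E$, and
\begin{equation}\label{hard}
(Ef-f')^2/E\ge\beta f^2-\beta\nu f'^2\qquad(E\ge\sqrt2).
\end{equation}
For $\chi>0$ this requires $E\nu-1/E\ge\beta\nu$, which holds because $E\nu-1/E\ge\chi\nu/\sqrt2$.

If $I$ owns two sites, with amplitudes $f$ and $f'$, there are three cases.
\begin{itemize}
\item No end borrows, so $R_I\ge\frac65(f^2+f'^2)-2ff'$. If at most one end has $\chi>0$, use $(\frac65-\beta)(\frac65+\beta\nu)=\frac{36}{25}-\frac35\beta>1$. If both have $\chi>0$, then $f^2$ and $f'^2$ lie in $(1/4,1/2]$, so $2ff'\ge\frac{2\sqrt2}3(f^2+f'^2)$. By Eq.~(\ref{hard}) with $E=\sqrt2$, the payments total at most $\frac3{\sqrt2}(f^2+f'^2)-4ff'$. This is covered because $\frac3{\sqrt2}-\frac65<\frac{2\sqrt2}3$.
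\item Only the end $f$ borrows, so $R_I\ge f^2/\sqrt2+(\sqrt2f'-f)^2/\sqrt2$. For $f'^2\ge f^2/2$, Eq.~(\ref{hard}) shows that this suffices. Otherwise $f'^2<1/4$, the end $f'$ receives nothing, and $R_I\ge f^2-f'^2$ because $(\sqrt2-1)(\sqrt2+1)=1$.
\item Both ends borrow, so $R_I\ge E_4(f^2+f'^2)-2ff'$. For $f\ge f'$ the payments total $(f^2+f'^2)/2$ or $f^2-f'^2/2$. Both are covered, since $E_4-\frac12>1$ and $(E_4-1)(E_4+\frac12)>1$.
\end{itemize}

{\it (iii) Balance at one site.} We prove Eq.~(\ref{goal}) site by site. Fix a site with parameters $\nu>0$, $\eta$ and $\chi$. Label its two bonds and the corresponding neighbors by $1$ and $2$. Measured in units of its occupation, its mean income must be at least $(1-\lambda_1)s_1+(1-\lambda_2)s_2$. Put
\[
\xi=(\nu_1+\nu_2-1)_+,\qquad W=(1-\sigma_1^2-\sigma_2^2)_+ .
\]
If $\xi>0$, let $G_1=\frac35\chi\eta_2$ and $G_2=\frac35\chi\eta_1$. Otherwise let $G_1=G_2=0$. For $\xi>0$, substituting $\nu_1=\eta_2+\xi$ and $\nu_2=\eta_1+\xi$ in Eq.~(\ref{S2}) gives $\xi W\le\eta_2\sigma_1^2+\eta_1\sigma_2^2$. In either case,
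\begin{equation}\label{credit}
G_1\sigma_1^2+G_2\sigma_2^2\ge\tfrac35\chi\xi W .
\end{equation}

We compare the income with a target. A cut at bond $k$ adds $1-\lambda_k$ to the target if the site borrows there, which has probability $s_k$. It adds $G_k$ otherwise, which has probability $\sigma_k^2$. The mean target is thus the required income plus the left-hand side of Eq.~(\ref{credit}).

If both bonds are cut and the site borrows at most once, the target is at most $1$ and is met. This is because $G_1+G_2\le3/5$ and $G_2\le\frac35\eta_1\le\lambda_1$, and likewise $G_1\le\lambda_2$. By Eq.~(\ref{pay}), a shortfall can then occur in only three events:
\begin{itemize}
\item The site borrows across bond 1 while bond 2 survives. This has probability $P_1$, and the shortfall is $\delta_1=(\min\{\frac12,\nu_2/\nu\}-\lambda_1)_+$.
\item The mirror event, with $P_2$ and $\delta_2$.
\item The site borrows across both bonds. This has probability $P_0$, and the shortfall is at most $\delta_0=(\frac35-\lambda_1-\lambda_2)_+$.
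\end{itemize}
It suffices to show
\begin{equation}\label{short}
\delta_1P_1+\delta_2P_2+\delta_0P_0\le\tfrac35\chi\xi W .
\end{equation}

Consider first the probabilities, and let $o=\sigma_1+\sigma_2-1$. If $o\le0$, the two bonds are never both cut, so $P_0=0$ and $P_k=s_k$. In this case $W-2s_1=(1-\sigma_1)^2-\sigma_2^2\ge0$. If $o>0$, both bonds are cut on an arc of shifts of length $o$, and the two borrowing arcs start from opposite ends of it. Hence $P_k=(s_k-o)_+$ and $P_0=(W-P_1-P_2)_+$. In this case $W-2(s_1-o)\ge\sigma_1^2-(1-\sigma_2)^2\ge0$.

In both cases $P_1,P_2\le W/2$ and $P_0+P_1+P_2\le W$. The left-hand side of Eq.~(\ref{short}) is therefore at most
\begin{equation}\label{poly}
\tfrac12W\max\{\delta_1+\delta_2,\ \delta_1+\delta_0,\ \delta_2+\delta_0,\ 2\delta_0\}.
\end{equation}

Consider next the shortfalls. They all vanish if $\nu\le1/2$, since then $\lambda_k\ge1/2$. Let $\nu>1/2$. If $\delta_1>0$, then $\lambda_1=\eta+\eta_1$. Moreover,
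\[
\min\{\tfrac12,\nu_2/\nu\}-\eta\le\chi\min\{\tfrac12,\nu_2\},
\]
because the two sides agree at $\nu_2=\nu/2$, and the left side is steeper below that point and constant above it. Hence $\delta_1\le\chi(\min\{\frac12,\nu_2\}-\eta_1)_+$. Together with the mirror bound, this gives
\[
\delta_1,\delta_2\le\chi\min\{\xi,\tfrac12\},\qquad\delta_1+\delta_2\le\chi\xi .
\]
Further, $\eta+\eta_k=\chi\eta_k+(1-\chi)(\eta_k+\nu)$, so concavity gives $\lambda_k\ge\chi\lambda(\eta_k)+(1-\chi)/2$. By subadditivity,
\[
\delta_0\le\chi\big[\tfrac35-\lambda(1-\xi)\big]=\chi\max\{\xi/5,\ \xi-\tfrac25\}.
\]
Since $0\le\xi\le1$, every entry of the maximum in Eq.~(\ref{poly}) is at most $\frac65\chi\xi$. This proves Eq.~(\ref{short}), and with it Eq.~(\ref{line}) for $L\ge3$.

\subsubsection{Fillings $1/3<x\le1/2$}

Now $L=2$, $a=3-2\sqrt2$ and $b=\sqrt2-1$, so Eq.~(\ref{prices}) is not available. We use the grid without borrowing, with intervals of length $1-k_i$, where $k_i=(c_i^2-e_i)_+\le c_i^2$. Then $\sum_iC_i$ is exactly the mean of $2\sum f_jf_{j+1}$ over the surviving bonds.

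Every fragment satisfies
\[
2\sum_{j,j+1\in I}f_jf_{j+1}\le\sum_{j\in I}(a+bN_j)\,n_j,
\]
where $N_j$ counts the sites $i\in I$ with $|i-j|\le2$. For up to three sites this follows from $E_\ell\le a+b\ell$. For longer fragments, use $2ff'\le\sqrt2f^2+f'^2/\sqrt2$ on the two end bonds and $2ff'\le f^2+f'^2$ on the others. The resulting weights are admissible because $a+3b=\sqrt2$, $a+4b>1+1/\sqrt2$ and $a+5b>2$.

Let $p_{ij}$ be the probability that $i$ and $j$ lie in the same fragment. Then $p_{i,i+1}=k_i$ and $p_{i-1,i+1}=(k_{i-1}+k_i-1)_+$, and
\[
\sum_iC_i\le an+b\sum_{|i-j|\le2}n_jp_{ij}.
\]
By Eq.~(\ref{S1}), we need only show that replacing $p_{ij}$ by $\cos^2\theta_{ij}$ does not lower the last sum. In the local labels of step (iii), it is enough that every interior site satisfies
\begin{equation}\label{three}
\nu\,(c_1^2-k_1+c_2^2-k_2)\ge S\big[(k_1+k_2-1)_+-\cos^2\theta_{12}\big].
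\end{equation}
Here $S=\nu_1+\nu_2$, and $\theta_{12}$ is the angle between the two neighbors.

This is trivial unless $k_1+k_2>1$. In that case $c_1^2+c_2^2>1$, so the bond angles $\theta_1,\theta_2$ have $\kappa=\cos(\theta_1+\theta_2)>0$. The triangle inequality gives $\cos\theta_{12}\ge\kappa$. With $Y=c_1^2+c_2^2-1-\kappa^2=2\sigma_1\sigma_2\kappa$, Eq.~(\ref{three}) follows from
\begin{equation}\label{three2}
(\nu+S)(e_1+e_2)\ge SY .
\end{equation}
The identities $2\sigma_2\kappa=\sin(\theta_1+2\theta_2)-\sigma_1$ and $2\sigma_1\sigma_2=\cos(\theta_1-\theta_2)-\kappa$ show that
\[
Y\le\min\{s_1,\ s_2,\ \kappa(1-\kappa)\}.
\]

At fixed angles and fixed $\nu_1,\nu_2$, each $e_k$ is concave and nonincreasing in $\nu$. The left-hand side of Eq.~(\ref{three2}) is therefore concave in $\nu$, and it suffices to check $\nu=0$ and $\nu=1$. For $\nu=0$, Eq.~(\ref{lam}) gives $e_1+e_2\ge6Y/5$. For $\nu=1$, put $u=\eta_1+\eta_2=2-S$. If $u\ge1$, then $e_1+e_2\ge3Y/5\ge SY/(1+S)$.

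There remains $\nu=1$ with $u<1$. Let $q_k=\eta_k(\frac32-\eta_k)$. By the Cauchy-Schwarz inequality,
\[
\big[q_k+(\tfrac12-q_k)\sigma_k\big]^2\le v_k\Big[\frac{2q_k^2}{\eta_k}+\frac{(1-2q_k)^2}{1-\eta_k}\Big]
=v_k\Big[1-\frac{\eta_k}2(1-2\eta_k)^2\Big]\le v_k .
\]
Hence $e_k\ge q_kY+(1-c_k)^2/2$, and $q_1+q_2\ge u(\frac32-u)$. Equation~(\ref{S3}) gives $0<\kappa\le u/(2-u)$. By convexity in the angles,
\[
\sum_{k=1,2}\frac{(1-c_k)^2}2\ge\Big(1-\cos\frac{\theta_1+\theta_2}2\Big)^2\ge\frac{(1-\kappa)^2}{16}\ge\frac{1-\kappa}{16\kappa}\,Y\ge\frac{1-u}{8u}\,Y .
\]
Equation~(\ref{three2}) now follows from
\[
u\Big(\frac32-u\Big)+\frac{1-u}{8u}-\frac{2-u}{3-u}=\frac{(1-u)(3-17u+28u^2-8u^3)}{8u(3-u)}>0 .
\]
The cubic is positive, since its minimum on $[0,1]$ lies at $u=(14-\sqrt{94})/12$ and exceeds $0.13$. The proof of Eq.~(\ref{main}) is complete.

For $N\to\infty$ we obtain the polygon
\begin{equation}\label{polygon}
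\bar C_{\max}(x)=[(L+1)x-1]\,E_L+(1-Lx)\,E_{L+1},\qquad\frac1{L+1}\le x\le\frac1L .
\end{equation}
Table~\ref{tab} lists its first vertices. At low filling, $\bar C_{\max}=2x-\pi^2x^3+O(x^4)$, whereas $C^0=2x-2\pi x^2/\sqrt3+O(x^3)$. Optimal disorder thus removes the quadratic loss entirely.

\begin{table}
\caption{\label{tab}NN concurrence of the ordered ring and exact maximum over all off-diagonal disorder.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
$x$&$1/2$&$1/3$&$1/4$&$1/5$\\ \hline
$C^0(x)$&0.339&0.324&0.294&0.264\\
$\bar C_{\max}(x)$&$1/2$&$\sqrt2/3$&$(1+\sqrt5)/8$&$\sqrt3/5$\\
Enhancement&47\%&46\%&37\%&31\%\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Uncorrelated random hopping}\label{iid}

The optimal chains have regularly spaced cuts. We now return to independent, identically distributed hoppings, the setting of Ref.~\onlinecite{LG}. We choose their distribution so that the decimation of strong bonds \cite{DM} becomes exactly Flory's random sequential adsorption of dimers \cite{Flory,Evans}.

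Give each bond an independent label $\omega_i$, uniform in $(0,1)$, and fix $0<p\le1$. Independently, with probability $\epsilon$, put $t_i=0$. Otherwise put $t_i=-1$ if $\omega_i>p$. If $\omega_i\le p$, call the bond strong and put
\[
t_i=-K^{3^k},\qquad k=\lceil M(1-\omega_i)\rceil .
\]
The zero bonds divide the chain into finite pieces. For $N\to\infty$, disorder averages are therefore averages of bounded quantities over finite pieces. We then take $K\to\infty$, $M\to\infty$ and $\epsilon\to0$, in this order.

In a given piece, adjacent strong bonds have different $k$ with probability tending to one as $M\to\infty$. Go through the strong bonds in order of decreasing strength, and declare a bond a dimer if both its sites are still vacant. The sites left vacant form runs whose inner bonds all equal $-1$. Any bond that is neither a dimer nor inside a run touches a dimer $d$ with $|t_i|\le|t_d|^{1/3}$.

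Dimers and runs decouple as $K\to\infty$. To see this, let $h$ be the hopping matrix of the piece, and let $\Omega$ be either $1$ or the strength of a chosen dimer. Let $D$ be diagonal, with entries $\max\{\Omega,|t_d|\}^{1/2}$ on each dimer $d$ and $\Omega^{1/2}$ elsewhere. For nonreal $\zeta$, consider $D^{-1}(h-\Omega\zeta)D^{-1}$.

Its entries connecting different dimers or runs are at most $|t_d|^{-1/6}\to0$, and its diagonal blocks have invertible limits. On every block with $D=\Omega^{1/2}$, the resolvent $(h/\Omega-\zeta)^{-1}$ therefore tends to that of the isolated block, and so does the spectral measure. Taking $\Omega=|t_d|$ shows that each dimer holds one electron with $C\to1$, for any Fermi energy $\mu\in[-1,0]$. Taking $\Omega=1$ shows that each run becomes an ordered segment filled up to $\mu$, provided $\mu$ is not one of its levels.

For $\epsilon\to0$ the statistics of dimers and runs are those of the infinite adsorption problem \cite{Evans}, which we recall. The first bond of a half chain becomes a dimer if it is strong and the maximal decreasing sequence of labels starting from it has odd length. This has probability $p-p^2/2!+\dots=1-e^{-p}$. Thus $\ell$ given consecutive sites are all vacant with probability $(1-p)^{\ell-1}e^{-2p}$. The density of dimers is $(1-e^{-2p})/2$, and that of runs of exactly $\ell$ sites is $p^2(1-p)^{\ell-1}e^{-2p}$.

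Finally, let $\mu\to0^-$ through values that are not levels of any segment. The remaining bonds contribute nonnegatively, so
\begin{equation}\label{rsa}
\liminf\bar C\ge\frac{1-e^{-2p}}2+p^2e^{-2p}\sum_{\ell\ge2}(1-p)^{\ell-1}A_\ell .
\end{equation}

For $p=1/2$, Eqs.~(\ref{small}) and (\ref{large}) show that the sum exceeds $1.335$. Hence $\bar C>0.438$ for suitable finite parameters. Each odd run leaves one zero mode empty, so the filling tends to $x=1/2-1/(6e)\approx0.439$. The concurrence is 29\% above the maximum of the ordered ring. It also exceeds the value $0.434467$ for translationally invariant states, although the disorder is statistically homogeneous.

For $p=1$ only the dimers count, and the argument holds at $\mu=0$ for any occupation of the zero modes. Suitable parameters then give $\bar C>0.432$, an enhancement of 27\%, exactly at half filling.

\section{Conclusions}\label{concl}

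We have found the exact limit to the enhancement of NN entanglement by off-diagonal disorder, at every filling and chain length. The best arrangement gives each electron its own segment, with lengths as equal as possible. This proves that the fragmentation seen numerically in Ref.~\onlinecite{NLG} is optimal, and shows that the optimal curve has a kink at every filling $1/L$. The overall maximum $\bar C=1/2$ cannot be exceeded with diagonal disorder or at finite temperature.

Uncorrelated hoppings can already give an enhancement of 29\%, compared with the 15\% of Ref.~\onlinecite{LG}. Our distribution is extremely broad, and we do not claim that it is the best one. We have not determined the optimal curve with diagonal disorder away from half filling, nor whether Eq.~(\ref{ceiling}) holds for interacting electrons.

\begin{thebibliography}{99}
\bibitem{W98} W. K. Wootters, Phys. Rev. Lett. {\bf 80}, 2245 (1998).
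\bibitem{CKW} V. Coffman, J. Kundu, and W. K. Wootters, Phys. Rev. A {\bf 61}, 052306 (2000).
\bibitem{chains} W. K. Wootters, arXiv:quant-ph/0001114.
\bibitem{rings} K. M. O'Connor and W. K. Wootters, Phys. Rev. A {\bf 63}, 052302 (2001).
\bibitem{Poulsen} U. V. Poulsen, T. Meyer, D. Bru\ss, and M. Lewenstein, arXiv:quant-ph/0512214.
\bibitem{Zanardi} P. Zanardi and X. Wang, arXiv:quant-ph/0201028.
\bibitem{LG} R. L\'opez-Sandoval and M. E. Garcia, arXiv:cond-mat/0511719.
\bibitem{Hoyos} J. A. Hoyos and G. Rigolin, arXiv:quant-ph/0608220.
\bibitem{Fujinaga} M. Fujinaga and N. Hatano, arXiv:0706.4162.
\bibitem{Hide} J. Hide, arXiv:1111.2063.
\bibitem{NLG} J. C. Navarro-Mu\~noz, R. L\'opez-Sandoval, and M. E. Garcia, arXiv:0811.0339.
\bibitem{Krumnow} C. Krumnow, Z. Zimbor\'as, and J. Eisert, arXiv:2410.08322.
\bibitem{Negari} A.-R. Negari, F. Salek, Z. Zimbor\'as, A. Harrow, P. Hayden, and J. Eisert, arXiv:2610.01860.
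\bibitem{APS} A. Apte, O. Parekh, and J. Sud, arXiv:2506.03441.
\bibitem{BBKL} A. Bakshi, A. Basu, P. Kothari, and A. Li, arXiv:2605.14994.
\bibitem{HM} D. S. Hochbaum and W. Maass, J. ACM {\bf 32}, 130 (1985).
\bibitem{DM} C. Dasgupta and S.-K. Ma, Phys. Rev. B {\bf 22}, 1305 (1980).
\bibitem{Flory} P. J. Flory, J. Am. Chem. Soc. {\bf 61}, 1518 (1939).
\bibitem{Evans} J. W. Evans, Rev. Mod. Phys. {\bf 65}, 1281 (1993).
\end{thebibliography}

\end{document}
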